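# Polarization Drag by the Vacuum in a Rotating Magnetic Field

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We calculate, in one-loop quantum electrodynamics, the polarization of a laser beam sent along the axis of a rotating transverse magnetic field. The calculation is complete through first order in the angular velocity $\Omega$, and holds for any field strength $B$ and any beam frequency $\omega$ below the pair threshold. Over a length $L$ the plane of polarization is dragged through a mean angle $\Omega L(\bar n_g-1+\gamma)$, where $\bar n_g$ is the polarization-averaged group index of the magnetized vacuum and $\gamma$ is an explicit proper-time integral. We prove that the drag is always in the sense of the rotation and increases with $\omega$. In a weak field the angle is $(\alpha/\pi)(eB/m^2)^2(11/180+2\omega^2/315m^2)\,\Omega L$, and in a strong field it grows linearly with $B$. The ellipticity has no first order correction other than retardation. Non-uniform rotation and slowly varying field strength are also covered.

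## 1. Introduction

Searches for the vacuum birefringence predicted by the Heisenberg–Euler Lagrangian [1] often modulate the signal by rotating the magnet [2]. The effect of the rotation was studied by Adler [3] and by Biswas and Melnikov [4]. They treated both $\Omega$ and the birefringence parameter $\xi=(\alpha/45\pi)(eB/m^2)^2$ as small, and found the same ellipticity as for a static field. Ref. [3] also found no rotation of the polarization plane at this order, and noted that a dependence on $\Omega$ can first appear at order $\xi\Omega$. Both papers are limited to weak fields and low frequencies, and both omit the electric field induced by the rotation.

Much has since been learned about inhomogeneous backgrounds. The Heisenberg–Euler polarization tensor is available for slowly varying fields [5], and the two-derivative effective action is known to all orders in the field [6]; both apply to soft photons. Inhomogeneous fields of fixed direction have been treated numerically [7]. The polarization tensor in a plane wave, where the field invariants vanish, has long been known exactly [8]. Heinzl, King and Mercuri-Baron [9] recently obtained the optical activity of the vacuum in circularly polarized waves from derivative corrections. To our knowledge, the response to a rotating magnetic field at first order in $\Omega$ has not been calculated, even at order $\xi\Omega$.

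Here we calculate it without expanding in $eB/m^2$ or $\omega/m$. The outcome is a vacuum counterpart of the polarization drag of a spinning dielectric, which is $(n_g-1/n)\Omega L$ according to Fermi and Player [10].

We use rationalized natural units, and take the background potential to be

$$\vec A=\hat z\,B(t,z)\,[\,y\cos\varphi(t)-x\sin\varphi(t)\,].\tag{1a}$$

The magnetic field is $B\hat B$, with $\hat B=(\cos\varphi,\sin\varphi,0)$. For constant $B$ and $\varphi=\Omega t$ this is the field of ref. [3], accompanied by

$$\vec E=\hat z\,\Omega B\,(x\cos\Omega t+y\sin\Omega t).\tag{1b}$$

These are the fields inside a long rotating dipole magnet, and they obey the source-free Maxwell equations to first order in $\Omega$. We assume that $B$ vanishes at large $|z|$, and that the field varies slowly on the scales $1/m$, $1/\omega$ and $\omega/(4m^2-\omega^2)$.

The incident beam has transverse electric field

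$$\vec{\mathcal E}=u(x,y)\,e^{i\omega(z-t)}(\cos\theta,\sin\theta),\qquad 0<\omega<2m.\tag{2}$$

The profile $u$ is real and has width $a$, with $\omega a\gg1$, $\omega a^2\gg L$ and $\Omega a\ll 1$. We work to first order in $\alpha$ at fixed $b=eB$, and compute the polarization parameters integrated over the cross section of the beam.

The only constant-field result we need is the pair of refractive indices for propagation across the field [11]. For $s>0$ and $|v|\le1$ define

$$S=\sinh s,\quad C=\cosh s,\quad c=\cosh sv,\quad w=\tfrac14(1-v^2),$$

$$\lambda=\frac{C-c}{2S},\quad \delta=sw-\lambda,\quad \mu=v-\frac{\sinh sv}{S},\quad D=S-2\lambda C=\frac{Cc-1}{S},\tag{3a}$$

and let

$$I[f]=\frac{\alpha}{4\pi}\int_0^\infty\frac{ds}{S}\int_0^1dv\;e^{-(m^2s-\omega^2\delta)/b}\,f(s,v).\tag{3b}$$

Since $0\le\delta\le s/4$, the exponent is negative for $\omega<2m$. With $M=c-vC\sinh sv/S$, the indices for $\vec{\mathcal E}$ along and across $\hat B$ are

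$$n_\parallel-1=I[4wC-M],\qquad n_\perp-1=I[M-4\lambda/S].\tag{3c}$$

Their mean $\bar n$ and difference $\Delta n=n_\parallel-n_\perp$ are therefore

$$\bar n-1=I[2wC-2\lambda/S],\qquad \Delta n=I[C(4\lambda^2-\mu^2)].\tag{3d}$$

In a weak field these become $11\xi/4$ and $3\xi/2$.

Our main result is that the plane of polarization turns at the rate $\rho\,\dot\varphi$ per unit length, apart from a total time derivative, where

$$\boxed{\;\rho=\bar n_g-1+\gamma,\qquad \bar n_g=\frac{\partial(\omega\bar n)}{\partial\omega},\qquad \gamma=\frac{\omega^2}{2b}\,I\!\left[D\left(4\lambda^2-\mu^2-\frac{8\delta}{s}\right)\right].\;}\tag{4}$$

The plan is as follows. In Sec. 2 we use symmetry to reduce all first order gradient corrections to the single coefficient $\rho$. This coefficient is part of a three-photon amplitude in a constant field, which we evaluate in Sec. 3. In Sec. 4 we derive Eq. (4), prove that $\rho$ is positive, and take limits. The transmitted beam is obtained in Sec. 5. An independent derivation of the low frequency limit is given in Sec. 6, and the results are discussed in Sec. 7.

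## 2. The index matrix in a slowly varying field

For photons moving nearly along $z$ we use the polarization vectors $\epsilon_j^\mu(k)=(k_j/k^0;\hat e_j)$, $j=x,y$, which are accurate to first order in $k_\perp/\omega$. The one-loop amplitude for $(k,j)\to(k',i)$ can be written as

$$i\int d^4X\,e^{-i(k'-k)\cdot X}\,2K_0^2\,N_{ij}(X,K),\qquad K=\tfrac12(k+k').\tag{5}$$

Here $X$ is the midpoint of the two photon vertices. Powers of $k'-k$, including those in the polarization vectors, have been integrated by parts onto the background. We expand $N=N^{(0)}+N^{(1)}+\cdots$ in the number of derivatives of the field strength. The term $N^{(0)}$ is the constant-field index matrix, less the unit matrix, for the fields at $X$.

Three observations fix the form of $N$.

First, Bose symmetry gives $N_{ij}(X,K)=N_{ji}(X,-K)$. The polarization tensor and the field strength each carry two Lorentz indices, so a term with $n$ derivatives has parity $(-1)^n$ in $K$. Hence $N^{(0)}$ is symmetric and $N^{(1)}$ is antisymmetric.

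Second, $N^{(1)}$ is linear in the gradients. Choose the $x$ axis along the instantaneous field. The gradients proportional to $\partial_tB$ and $\partial_zB$ come from the potential $\hat zB(t,z)y$. This is invariant under $x\to-x$, whereas $N_{yx}$ changes sign when $K_\perp=0$. Thus only $\dot\varphi$ contributes to $N^{(1)}$.

Third, $N^{(0)}$ depends on $X_\perp$ through $E_z$. A rotation by $\pi$ about $z$, combined with charge conjugation, preserves $\vec B$ and reverses both $E_z$ and $K_\perp$. The term linear in $E_z$ is therefore odd in $K_\perp$. Projection onto the beam averages $N$ with the Wigner function of $u$, which is even in $K_\perp$ for real $u$, so this term drops out.

To leading order in the beam divergence we may thus set $X_\perp=K_\perp=0$. On the basis $(\hat B,\hat z\times\hat B)$, and with $K_0=\omega$, we then have

$$N=\begin{pmatrix}n_\parallel-1&i\rho\dot\varphi/\omega\\ -i\rho\dot\varphi/\omega&n_\perp-1\end{pmatrix},\tag{6a}$$

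which defines $\rho(B,\omega)$. To find $\rho$ it is enough to take $B$ constant and $\varphi=\Omega t$ small. On the fixed axes Eq. (6a) then reads

$$N_{yx}=\Delta n\,\Omega t-i\rho\,\Omega/\omega.\tag{6b}$$

We shall calculate both terms, so that the first serves as a check.

## 3. Worldline calculation of the mixing amplitude

We start from the path integral for the one-loop effective action [12], with the Dirac trace split into chiralities $\eta=\pm1$:

$$\Gamma=-\frac12\int_0^\infty\frac{dT}{T}e^{-m^2T}\sum_\eta\oint\mathcal Dx\;e^{\int_0^Td\tau(-\dot x^2/4+ieA\cdot\dot x)}\;{\rm tr}\,{\rm P}\,e^{\,e\int_0^Td\tau\,\vec\sigma\cdot(\vec B+i\eta\vec E)}.\tag{7}$$

The metric is $(-+++)$, and in this section a dot denotes $d/d\tau$. The constant field is kept exactly, as in the treatment of photon splitting by Adler and Schubert [13]. The orbital integral is then Gaussian, with normalization $(4\pi T)^{-2}s/S$ per unit four-volume, where $s=bT$.

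To first order in $\Omega$ the potential is $A_z=B(y+f)$ with $f=-\Omega tx$. We first take $f=e^{iq\cdot x}=e^{i(\kappa x-\nu t)}$ and expand the amplitude in $\kappa$ and $\nu$. Reflection of $x$ makes it odd in $\kappa$. The actual $f$ is recovered by the substitutions

$$\kappa\to-i\partial_xf=i\Omega t,\qquad \kappa\nu\to\partial_t\partial_xf=-\Omega,\tag{8}$$

and higher powers give zero.

Let $K=(\omega,0,0,\omega)$. The $x$-polarized photon enters at $\tau_1$ with momentum $K-q/2$, and the $y$-polarized photon leaves at $\tau_2$ with momentum $K+q/2$. The perturbation acts at $\tau_3$. Apart from plane waves and a factor $e^2b$, the vertices given by Eq. (7) are

$$\begin{aligned}
V_1&=i\dot x+\frac{i\kappa}{2\omega}\dot t+i\omega\sigma_y-\eta\Big(\omega-\frac\nu2\Big)\sigma_x-\eta\frac\kappa2\sigma_z,\\
V_2&=i\dot y+i\omega\sigma_x+\eta\Big(\omega+\frac\nu2\Big)\sigma_y-i\frac\kappa2\sigma_z,\\
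V_3&=i\dot z-i\kappa\sigma_y-\eta\nu\sigma_z .
\end{aligned}\tag{9}$$

Terms of order $\kappa\nu$ in $V_1$ are not needed, because $V_3$ is a total derivative at $q=0$. The plane waves combine into $e^{iK\cdot(x_1-x_2)}e^{iq\cdot r}$, with $r=x_3-\frac12(x_1+x_2)$.

We fix $\tau_2=0$ and write

$$b\tau_1=p=\tfrac12s(1-v),\qquad p'=s-p,\qquad b\tau_3=\tfrac12(p+\zeta).\tag{10}$$

The range $|\zeta|<p$ places $\tau_3$ between $\tau_2$ and $\tau_1$. Reversing the loop shows that the other arc gives the same contribution with $p\leftrightarrow p'$.

For $0\le\tau<T$ the Gaussian correlators are [12]

$$\begin{aligned}
\langle t(\tau)t(0)\rangle&=-\langle x(\tau)x(0)\rangle=\tau-\tau^2/T,\\
\langle\dot z(\tau)\dot z(0)\rangle&=2\delta_{\rm Dirac}(\tau)-2b\cosh(s-2b\tau)/S,\\
\langle\dot z(\tau)\dot y(0)\rangle&=2ib\sinh(s-2b\tau)/S.
\end{aligned}\tag{11a}$$

The source $e^{iK\cdot(x_1-x_2)}$ produces the factor $e^{\omega^2\delta/b}$ and shifts the mean values. We introduce the abbreviations

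$$g=\frac{p+\zeta}{s},\quad \tilde g=\frac12+\frac\zeta s,\quad Z=\omega^2\frac{\sinh p'}{S}\cosh\zeta,$$

$$\Sigma=\sinh(p'-\zeta),\quad W=\sinh(p'+\zeta)-2\lambda\cosh(p'+\zeta).\tag{11b}$$

With a subscript $c$ denoting connected parts, the averages we need are

$$\langle i\dot y_2\rangle=-2i\omega\lambda,\qquad \langle i\dot z_3\rangle=-\frac{2Z}{\omega},\qquad \langle i\dot y_2\,i\dot z_3\rangle_c=-\frac{2ib\Sigma}{S},$$

$$\langle r^0\rangle=\frac{i\omega p'\zeta}{bs},\qquad\langle\dot t_1\rangle=i\omega v,\qquad\langle\dot t_1r^0\rangle_c=-\langle\dot x_1r^x\rangle_c=\tilde g.\tag{11c}$$

The second line shows that $e^{iq\cdot r}$ multiplies every term by $1+\nu\omega p'\zeta/bs$. It also replaces the orbital part of $V_1$ by $\kappa(g+\nu\tilde g/2\omega)$, where we have used $\tilde g-v/2=g$.

The spin trace without insertions is $2C$, and with one $\sigma_x$ it is $2S$. Two insertions $\sigma_i,\sigma_j$ with $i,j\in\{y,z\}$, the first later by $\Delta\tau$, give

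$${\rm tr}\big[e^{(s-2b\Delta\tau)\sigma_x}\sigma_i\sigma_j\big].\tag{12}$$

A further $\sigma_x$ outside the interval $\Delta\tau$ is simply included in this trace. For the vertex pairs $(3,2)$, $(1,3)$ and $(1,2)$, the quantity $s-2b\Delta\tau$ equals $p'-\zeta$, $p'+\zeta$ and $sv$ respectively.

A term survives only if it is even in $\eta$ and has an even number of matrices $\sigma_{y,z}$. Nine combinations do so, one of which is of order $\kappa^3$. The other eight are as follows.

| Part of $V_1$ | Part of $V_2$ | Part of $V_3$ | Contribution divided by $2i\kappa$ |
|---|---|---|---|
| orbital | $\dot y,\ \sigma_x$ | $\dot z$ | $-(2g+\nu\tilde g/\omega)(DZ+bC\Sigma/S)$ |
| orbital | $\sigma_y$ | $\sigma_z$ | $\nu\omega g\Sigma$ |
| $\sigma_y$ | $\dot y,\ \sigma_x$ | $\sigma_y$ | $\omega^2W$ |
| $\sigma_z$ | $\dot y,\ \sigma_x$ | $\sigma_z$ | $\frac12\nu\omega W$ |
| $\sigma_x$ | $\sigma_y$ | $\sigma_y$ | $\omega^2\Sigma$ |
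| $\sigma_x$ | $\sigma_z$ | $\sigma_z$ | $-\frac12\nu\omega\Sigma$ |
| $\sigma_y$ | $\sigma_z$ | $\dot z$ | $-Z\sinh sv$ |
| $\sigma_z$ | $\sigma_y$ | $\dot z$ | $-(1+\nu/2\omega)Z\sinh sv$ |

Call the sum of the last column $A_0+\nu A_1$, and let $\{F\}$ denote $\int_{-p}^pd\zeta\,F$ averaged over $p\leftrightarrow p'$. Collecting the normalization, the two chiralities and the two arcs, we get

$$2\omega^2N_{yx}=-2i\kappa\,I\Big[\{A_0\}+\nu\{A_1\}+\frac{\nu\omega}{bs}\{p'\zeta A_0\}\Big].\tag{13}$$

The $\zeta$ integrations require only

$$\int_{-p}^p(1,\ \zeta^2)\cosh\zeta\,d\zeta=\big(2\sinh p,\ \ 2(p^2+2)\sinh p-4p\cosh p\big),$$

$$\int_{-p}^p\zeta\sinh\zeta\,d\zeta=2(p\cosh p-\sinh p).$$

We also use $pp'=s^2w$, $\sinh p\sinh p'=\lambda S$ and $\cosh p\cosh p'=C-\lambda S$. When they multiply a symmetric function, $p$ averages to $s/2$ and $\sinh p\cosh p'$ averages to $S/2$. The results are

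$$\begin{aligned}
\{A_0\}&=4\omega^2C\lambda^2+\frac{2bC}{S}\Big(c-\frac Ss\Big),\\
\{A_1\}&=\frac{\{A_0\}}{2\omega}+\omega\Big(\frac Ss-C\Big),\\
\frac1s\{p'\zeta A_0\}&=2bC\Big(w+\frac{swc}{S}-\frac{2\lambda}{s}\Big)-2\omega^2\Big[D\Big(sw\lambda-\frac{2\delta}{s}\Big)+S\lambda\delta\Big].
\end{aligned}\tag{14}$$

All of these vanish at $s=0$, so no subtraction is needed.

## 4. The drag coefficient, its sign and its limits

Since $\partial_v\delta=-s\mu/2$, any function $U$ that vanishes at $v=0$ and $v=1$ obeys

$$I[\partial_vU]=\frac{\omega^2}{2b}\,I[s\mu U].\tag{15a}$$

The second term of $\{A_0\}$ equals $-(2bC/s)\,\partial_v\mu$, and so

$$I[\{A_0\}]=\omega^2I[C(4\lambda^2-\mu^2)]=\omega^2\Delta n.\tag{15b}$$

With Eq. (8), this reproduces the first term of Eq. (6b) for all $B$ and $\omega$, which checks the signs and the normalization.

The term of order $\kappa\nu$ in Eq. (13) gives

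$$\rho=-\frac{\Delta n}{2}+I\Big[C-\frac Ss-2C\Big(w+\frac{swc}{S}-\frac{2\lambda}{s}\Big)\Big]+\frac{2\omega^2}{b}I\Big[D\Big(sw\lambda-\frac{2\delta}s\Big)+S\lambda\delta\Big].\tag{16a}$$

We write $-\Delta n/2=(\bar n-1)-(n_\parallel-1)$ and take $n_\parallel$ from Eq. (3c). The first two terms of Eq. (16a) then become $\bar n-1+I[Q]$, with

$$Q=C(1-6w)+c-\frac Ss-\frac CS(v\sinh sv+2swc)+\frac{4C\lambda}{s}.$$

Direct differentiation shows that

$$Q=\partial_vU,\qquad U=\mu\Big(2Cw-\frac Ss\Big)-\frac{4Cv\delta}{s},\tag{16b}$$

and $U$ vanishes at both ends. Applying Eq. (15a) and substituting $sw=\delta+\lambda$, we find

$$\rho=\bar n-1+\frac{\omega^2}{b}I[R],\qquad R=\tfrac12DH+\delta\big[2\lambda(D+S)+C\mu(\mu-2v)\big],\tag{17a}$$

where $H=4\lambda^2-\mu^2-8\delta/s$. Now

$$2\lambda(D+S)=\frac{2\lambda}{S}(Cc+C^2-2),\qquad C\mu(\mu-2v)=4wC-\frac{2\lambda}{S}C(C+c),$$

so that

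$$R=4\delta\Big(wC-\frac\lambda S\Big)+\tfrac12DH.\tag{17b}$$

By Eqs. (3b) and (3d), the first term of $R$ contributes exactly $\omega\,\partial\bar n/\partial\omega$ to $\rho$. The second contributes $\gamma$. This establishes Eq. (4).

We show next that $R>0$ for $0\le v<1$. Let $\ell(p)=\coth p-1/p$, which is positive and has the positive derivative

$$\ell_1(p)=\frac1{p^2}-\frac1{\sinh^2p}=1-\ell^2-\frac{2\ell}{p}.$$

Put $\Lambda=\ell(p)+\ell(p')$. From $1/\lambda=\coth p+\coth p'=1/sw+\Lambda$ we obtain

$$\delta=sw\lambda\Lambda,\qquad \mu=\frac{2\lambda}{s}\big[p'\ell(p')-p\,\ell(p)\big].$$

Substitution into $H$ gives

$$H=4\lambda^2\left[\frac{p\,\ell_1(p)+p'\ell_1(p')}{s}-w\Lambda^2\right].\tag{18a}$$

We drop the positive term, and use $0<D<S$, $\lambda<sw$, $\Lambda<2\ell(s)$ and $S>s$. This yields

$$-\tfrac12DH<\frac{2D\delta\lambda\Lambda}{s}<2S\delta w\Lambda<4\delta w\Big(C-\frac Ss\Big)<4\delta\Big(wC-\frac\lambda S\Big),\tag{18b}$$

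which is the statement $R>0$. The same chain shows that the integrand of $\bar n-1$ is positive. Since $\delta>0$, the expansion of Eq. (17a) in powers of $\omega^2$ has only positive coefficients. Hence

$$\rho>\bar n-1>0,\qquad \partial\rho/\partial\omega>0\qquad\text{for all }B>0,\ 0<\omega<2m.\tag{19}$$

We turn to the limits. At low frequency, Eq. (17a) gives $\rho=\bar n-1$ for any field strength.

In a weak field only small $s$ matters, and there

$$\lambda\simeq sw,\qquad \delta\simeq s^3w^2/3,\qquad \mu=O(s^2),\qquad D\simeq s(1-2w).$$

Using $\int_0^1dv\,w^2(1-2w)=2/105$, we get

$$\rho=\xi\left(\frac{11}{4}+\frac27\,\frac{\omega^2}{m^2}\right)+O\!\left(\frac{\alpha b^4}{m^8}\right).\tag{20}$$

The coefficient $2/7$ can be compared with light-by-light scattering. The helicity-conserving amplitude has low energy terms of magnitude $11\alpha^2s_{\gamma\gamma}^2/45m^4$ and $4\alpha^2s_{\gamma\gamma}^3/315m^6$ [9], where $s_{\gamma\gamma}$ is the squared center of mass energy. The cubic term is odd under crossing. In a circularly polarized wave whose field turns at the rate $\Omega$ along the ray, $s_{\gamma\gamma}=2\omega\Omega$, and the two helicities have

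$$n-1=(\bar n-1)\left(1\pm\frac{8\omega\Omega}{77m^2}\right).$$

With $\bar n-1=11\xi/4$, the rotation per unit length has magnitude $\frac27\xi\Omega\omega^2/m^2$, in agreement with the second term of Eq. (20).

In a strong field $\gamma$ becomes negligible. For $s\ge1$ and $v\ge 0$, the ratio $D/S$ is bounded by a constant times $e^{-2p}$, and Eq. (18a) bounds $|H|$ by a constant times $p/s+1/s^2$. Since $|dv|=2\,dp/s$, the $v$ integral of $D|H|/S$ falls as $1/s^2$. The exponential in Eq. (3b) is at most one, so $\gamma=O(\alpha\omega^2/b)$. The group index is dominated by $s\sim b/m^2$, where $\delta\simeq sw$, and at fixed $\omega$ we find

$$\rho\simeq\bar n_g-1\simeq\frac{\alpha b}{2\pi}\int_0^1dv\,\frac{w\,(m^2+\omega^2w)}{(m^2-\omega^2w)^2},\qquad b\to\infty.\tag{21}$$

For $\omega\ll m$ this is $\alpha b/12\pi m^2$.

## 5. Ellipticity and rotation of the transmitted beam

A component of $N$ with time dependence $e^{-i\nu t}$ scatters the beam to the frequency $\omega+\nu$, so it is to be evaluated at $K_0=\omega+\nu/2$. Solving the one-dimensional wave equation gives a forward wave whose electric field, projected on $u$, is $(iK_0^2/\omega)\int dz\,N\vec{\mathcal E}$. The integral runs along the ray $t-z={\rm const}$. Expanding to first order in $\nu=i\partial_t$, we have

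$$\vec{\mathcal E}^{(1)}=\int dz\left[i\omega N-\frac1{2\omega}\,\partial_t\partial_\omega(\omega^2N)\right]\vec{\mathcal E}.\tag{22}$$

Divide the component of $\vec{\mathcal E}^{(1)}$ along $(-\sin\theta,\cos\theta)$ by the incident amplitude. The real part is the rotation $\Delta\theta$, and the imaginary part is the ellipticity $\Psi$. Inserting Eq. (6a), we obtain through first order in gradients

$$\Psi=-\frac\omega2\int dz\,\Delta n\,\sin2(\theta-\varphi),\tag{23a}$$

$$\Delta\theta=\int dz\,\rho\,\dot\varphi-\frac{1}{2\omega}\,\partial_t\partial_\omega(\omega\Psi).\tag{23b}$$

These hold for arbitrary slowly varying $B(t,z)$ and $\varphi(t)$. The ellipticity is the static expression evaluated along the ray. The second term of Eq. (23b) is a total time derivative, and it is the only rotation present when the field is ramped without turning.

For uniform rotation of a uniform field of length $L$, with edges short compared with $L$, the integrals are elementary. Let $t_c$ be the time at which the observed wavefront passed the center of the magnet. Then, without expanding in $\Omega L$,

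$$\Psi=-\frac{\omega\Delta n}{2\Omega}\,\sin\Omega L\;\sin2(\theta-\Omega t_c),\tag{24a}$$

$$\Delta\theta=\rho\,\Omega L-\Big(\Delta n+\frac\omega2\frac{\partial\Delta n}{\partial\omega}\Big)\sin\Omega L\;\cos2(\theta-\Omega t_c).\tag{24b}$$

The oscillating terms come from the sidebands at $\omega\pm2\Omega$. The constant term $\rho\,\Omega L$ belongs to the carrier, and does not depend on $\theta$.

In the regime of ref. [3], where $B$, $\omega/m$ and $\Omega L$ are all small, Eq. (24a) reduces to the ellipticity found there. The rotation becomes

$$\Delta\theta=\xi\,\Omega L\left[\frac{11}{4}-\frac32\cos2(\theta-\Omega t_c)\right].\tag{25}$$

## 6. Effective Lagrangian method at low frequency

The relation $\rho=\bar n-1$ for $\omega\to0$ has a short derivation that does not use the loop calculation and shows where the effect comes from.

Take any parity-invariant Lagrangian that depends on the two field invariants. Expand its nonlinear part to second order in the beam fields $\vec{\mathcal E},\vec{\mathcal B}$, at an instant when $\hat B=\hat x$ and $\vec E=\Omega Bx\,\hat z$. The first order variations of the invariants are proportional to $\vec B\cdot\vec{\mathcal B}-\vec E\cdot\vec{\mathcal E}$ and $\vec B\cdot\vec{\mathcal E}+\vec E\cdot\vec{\mathcal B}$. Thus, to first order in $\Omega$ and in the nonlinearity,

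$$\mathcal L^{(2)}=(n_\perp-1)(\mathcal B_x-\Omega x\,\mathcal E_z)^2+(n_\parallel-1)(\mathcal E_x+\Omega x\,\mathcal B_z)^2,\tag{26a}$$

apart from a multiple of $\mathcal E^2-\mathcal B^2$ that does not contribute below. The coefficients are identified by setting $\Omega=0$.

A beam of helicity $h=\pm1$ has $\vec{\mathcal B}=-ih\vec{\mathcal E}$. Its divergence must vanish, which requires a longitudinal component:

$$\vec{\mathcal E}=\frac{e^{i\omega(z-t)}}{\sqrt2}\Big(u,\ ihu,\ \frac i\omega(\partial_xu+ih\,\partial_yu)\Big).\tag{26b}$$

Both brackets in Eq. (26a) then have the squared modulus

$$|\mathcal E_x-ih\Omega x\,\mathcal E_z|^2=\tfrac12u^2+\frac{h\Omega}{\omega}\,x\,u\,\partial_xu+O(\Omega^2).$$

We integrate over the cross section, use $\int xu\,\partial_xu=-\frac12\int u^2$, and divide by $\int u^2$. The effective index for helicity $h$ is

$$n_h-1=(\bar n-1)\Big(1-\frac{h\Omega}{\omega}\Big).\tag{26c}$$

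The mean rotation is $\frac12\omega L(n_--n_+)=(\bar n-1)\Omega L$, in agreement with Eq. (17a) at every field strength.

The low frequency drag therefore comes from the induced electric field acting on the longitudinal fields of the beam. The first factor grows in proportion to the beam width and the second falls inversely with it, so their product survives however wide the beam is. This is why the effect is absent from the one-dimensional treatments of refs. [3,4].

## 7. Discussion

The drag coefficient resembles that of a spinning dielectric, but differs from it in two ways. Its nondispersive part is $\bar n-1$, half of the Fermi–Player value $n-1/n\simeq2(n-1)$. This reflects the invariance of the magnetized vacuum under boosts along $\vec B$, which leaves only motion across the field lines to have an effect. In addition there is the term $\gamma$, which we interpret as the failure of the virtual pairs to follow the rotation rigidly. The analogous question for electrons in matter was analyzed in ref. [14]. The term $\gamma$ supplies all of the dispersion in a weak field, and disappears in a strong field, where the pairs are tied to the field lines.

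The drag also measures something different from the ellipticity. At low frequency it depends on $n_\parallel+n_\perp$ rather than on the difference. By Sec. 6, it is present even in Born–Infeld electrodynamics, which has no birefringence.

Our results are the first terms of a gradient expansion at one loop. They require $\omega L\Delta n\ll1$, and are not uniform as $\omega\to2m$. They also refer to the background of Eq. (1a). In a real magnet Faraday's law gives $\partial_xE_z=\Omega B+\partial_zE_x$, and the last term adds an end correction that depends on the construction of the magnet and does not grow with $L$.

Finally, for the PVLAS parameters quoted in ref. [3], $\Omega L=0.7\times10^{-8}$ and $3\xi/2\simeq10^{-22}$, the drag is about $10^{-30}$ radians per pass. This is far below any present sensitivity, and the static formula used to analyze such experiments remains accurate. The rotation of the field nevertheless makes the vacuum optically active at first order in $\alpha$ and $\Omega$, with the rotatory power given by Eq. (4).
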